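\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calX}{\mathscr{X}}
\newcommand{\calY}{\mathscr{Y}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hlim}{H^3_{\mathrm{lim}}}
\newcommand{\tnull}{\theta_{\mathrm{null}}}

\begin{document}

\title[The boundary of the intermediate Jacobian locus]{The boundary of the intermediate Jacobian locus via vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Casalaina-Martin and Laza identifies the boundary, in the Satake compactification, of the locus of intermediate Jacobians of cubic threefolds. We give a short proof that works directly with the cubics. Every degeneration can be filled in with a cubic having only $A_k$ and $D_4$ singularities. A single formula for the limit intermediate Jacobian then produces the three boundary components and shows that there are no others.
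\end{abstract}
\maketitle

\section{Introduction}
The intermediate Jacobian $JX$ of a smooth cubic threefold $X\subset\bP^4$ is a principally polarized abelian variety (ppav) of dimension five, and by Clemens and Griffiths \cite{cg} it is never a product of Jacobians of curves. Jacobians do appear when $X$ degenerates. A node leads to a curve of genus four \cite{cg}, and the chordal cubic, the secant variety of the rational normal quartic, leads to a hyperelliptic curve of genus five (Collino \cite{col}). The complete list of limits was found by Casalaina-Martin and Laza \cite{cml}.

Let $I\subset\calA_5$ be the locus of intermediate Jacobians of smooth cubic threefolds, $\bar I$ its closure in the Satake compactification $\calA_5^*=\calA_5\sqcup\calA_4\sqcup\dots\sqcup\calA_0$, and $\partial I=\bar I\setminus I$. Write $\bar J_g$ and $\bar J^h_g$ for the closures in $\calA_g^*$ of the Jacobian and hyperelliptic loci, and $\tnull\subset\calA_4^*$ for the closure of the locus where an even theta constant vanishes. Put $K=\calA_1^*\times(\bar J_4\cap\tnull)\subset\calA_5^*$. (We include the cusp of $\calA_1^*$ so that $K$ is closed. This adds only points of $\bar J_4$.)

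\begin{teo}[{\cite[Thm.~1.1]{cml}}]\label{main}
We have $\partial I=K\cup\bar J_5^h\cup\bar J_4$, and these three sets are distinct irreducible varieties of dimension nine.
\end{teo}

The proof in \cite{cml} uses a different method for each part of the statement. The inclusions of $\bar J_4$ and $\bar J_5^h$ are taken from \cite{cg} and \cite{col}. The component $K$ is obtained from degenerations of Prym varieties of plane quintics, using Hassett \cite{has} and Collino--Murre \cite{cm}. Further limits are excluded by means of subvarieties of minimal class (Matsusaka, Ran, Debarre \cite{deb}) and of Casalaina-Martin's classification of five-dimensional ppavs with a triple point on the theta divisor \cite{casa}, which is itself a substantial application of Prym theory. Parts of the statement can also be approached with theta functions (Grushevsky--Salvati Manni \cite{gsm}, Grushevsky--Hulek \cite{gh}), and the Prym method is extended to toroidal compactifications in \cite{cmghl}. Kerr and Laza \cite[\S1]{kl1} raise the problem of studying these degenerations on the cubics themselves.

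We do this here, and deduce both inclusions in Theorem \ref{main} from the following formula.

\begin{teo}\label{formula}
Let $\calX\to\Delta$ be a degeneration of smooth cubic threefolds whose central fiber $X_0$ is singular, with only $A_k$ singularities ($k$ arbitrary). Let $\hat C$ be the normalization of the curve of lines on $X_0$ through one of the singular points. Near each singular point $q$ write the family as $xy=z^2-\phi_t(w)$, with $\phi_t$ as in \eqref{eqlocal}, and let $T_q$ be the Satake limit of the Jacobians of the curves $z^2=\phi_t(w)$. Then, in $\calA_5^*$,
$$\lim_{t\to0}JX_t=J\hat C\times\prod_qT_q .$$
\end{teo}

The proof is short for two reasons. First, we do not ask the central fiber to have a closed orbit. This lets us trade the chordal cubic for a cubic with isolated singularities (Section \ref{secgit}), and the components $\bar J_4$, $K$, $\bar J_5^h$ then arise in the same way from singularities of type $A_1$, $A_2$, $A_{11}$. Second, both $X_0$ blown up at a singular point and the local model $xy=z^2-\phi_t(w)$ come from blowing up a curve in a smooth threefold. One elementary lemma therefore computes both ends of the vanishing cycle sequence. The resulting lattices are unimodular, which gives an isomorphism of ppavs rather than an isogeny (Section \ref{seclimit}). Theorem \ref{main} is read off in Section \ref{secboundary}.

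The Hodge theory we need is the general Theorem \ref{hodge}. The only result on cubic threefolds that we quote is the theorem of Clemens and Griffiths recalled above, and it serves only to show that the three components do not meet $I$. We use no Prym varieties, minimal classes or classification of singular theta divisors, and the inclusions of $\bar J_4$ and $\bar J_5^h$ are reproved. The Picard group computations in the second part of \cite{cml} are not considered here.

Several ingredients have predecessors. The picture of the limit as the Jacobian of $\hat C$ times the Jacobians of Hassett's tails is due to Casalaina-Martin and Laza. They prove it for a single $A_1$ or $A_2$ point and expect it for $k\le5$ \cite[Rem.~4.2, \S6.2]{cml}; further cases are studied in \cite{cmghl} and by Havasi \cite{hav}. The isomorphism of Hodge structures in Proposition \ref{central} is in Marquand--Viktorova \cite{mv}, who use the same Mayer--Vietoris sequences; we also keep track of the lattice and the polarization. Lemma \ref{semistable} is a weak form of results of Allcock \cite{A} and Yokoyama \cite{yok}, for which we include a direct proof. Semistable cubics with isolated singularities that specialize to the chordal cubic occur in \cite{A}, and the transverse slice at the chordal cubic is studied by Allcock--Carlson--Toledo \cite{act}.

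\subsection{Notations and Conventions}\label{conv}
The ground field is $\bC$, and (co)homology has integer coefficients. A \emph{degeneration} is a flat projective family over a disc $\Delta$, smooth over $t\ne0$. We shrink $\Delta$ and make base changes $t\mapsto t^n$ freely, so monodromy may be assumed unipotent. For the recognition and versal deformations of simple singularities we refer to \cite{agv}.

Curves of genus at most two count as hyperelliptic, and the Jacobian of a disconnected smooth curve is the product of the Jacobians of its components. The Torelli map extends to a morphism $\overline{\mathcal M}_g\to\calA_g^*$ sending a stable curve to the Jacobian of its normalization \cite{nam}. This has the following standard consequences.
\begin{itemize}
\item[(1)] The points of $\bar J_g$ are the products of Jacobians of total dimension at most $g$. In particular $\calA_3^*=\bar J_3\subset\bar J_4$.
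\item[(2)] Every point of $\bar J_g^h$ is a product of hyperelliptic Jacobians. Every such product of dimension $g$ lies in $\bar J^h_g$, as one sees by gluing the curves in a chain at Weierstrass points.
\end{itemize}

\section{Semistable cubic threefolds}\label{secgit}
A cubic threefold which is singular at $p=(1:0:0:0:0)$ has an equation
\begin{equation}\label{eqcubic}
x_0f_2(x_1,\dots,x_4)+f_3(x_1,\dots,x_4)=0 .
\end{equation}
We put $Q=\{f_2=0\}$ and $C=\{f_2=f_3=0\}$ in $\bP^3$. The scheme $C$ parametrizes the lines on the cubic through $p$. The type of $p$ is recognized as follows.
\begin{itemize}
\item[i)] If $Q$ is smooth, then $p$ is of type $A_1$.
\item[ii)] If $Q$ has rank $3$, with vertex $v$, then the cubic has a local equation $xy-z^2+h(w)$. Either $h=0$, or $p$ is of type $A_k$ with $k\ge2$. The type is $A_2$ exactly when $f_3(v)\neq0$.
\item[iii)] The point $p$ is of type $D_4$ exactly when $Q$ is a pair of distinct planes and $f_3$ has three distinct zeros on their common line.
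\end{itemize}

\begin{lem}\label{semistable}
A GIT semistable cubic threefold $X$ either has only $A_k$ and $D_4$ singularities, or is the chordal cubic.
\end{lem}
\begin{proof}
Suppose that at some singular point $f_2$ has rank at most $2$ and iii) fails. Then $\bP(\ker f_2)$ contains a line on which $f_3$ has a multiple zero or vanishes identically. In suitable coordinates $f_2$ involves only $x_3,x_4$, and $f_3$ contains neither $x_1^3$ nor $x_1^2x_2$. The weights $(-13,-3,2,7,7)$ have sum zero and are positive on every monomial of \eqref{eqcubic}, so $X$ is unstable. Hence every singular point is as in i), ii) or iii).

If the singularities are not all of type $A_k$ or $D_4$, then $X$ is singular along a smooth irreducible curve $R$, with local equation $xy-z^2$ at every point of $R$. Let $d$, $g$ and $N$ be the degree, genus and normal bundle of $R\subset\bP^4$. The Hessian is an isomorphism $N\to N^\vee(3)$, so
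$$9d=2\deg N=2(5d+2g-2).$$
Thus $d=4-4g$, and $R$ is a smooth rational quartic. Its secant variety is a threefold, contained in $X$ by B\'ezout. The cubic $X$ is integral, since its singular locus has dimension one, so it equals the secant variety. In particular $R$ spans $\bP^4$, and $X$ is the chordal cubic.
\end{proof}

Give the variable $x_i$ weight $i$. The chordal cubic is defined by the form
$$\Phi=\det\begin{pmatrix}x_0&x_1&x_2\\x_1&x_2&x_3\\x_2&x_3&x_4\end{pmatrix}
=x_0x_2x_4-x_0x_3^2-x_1^2x_4+2x_1x_2x_3-x_2^3,$$
which is homogeneous of weight $6$. We use this symmetry to move away from it.

\begin{pro}\label{fill}
After a base change and a change of coordinates depending on $t\neq0$, every degeneration of smooth cubic threefolds has a central fiber with at worst $A_k$ and $D_4$ singularities.
\end{pro}
\begin{proof}
Let $F_t$ be the equation. Smooth hypersurfaces are semistable, so by semistable replacement in GIT \cite[Prop.~2.1]{shah} we may assume that $F_0$ is semistable. By Lemma \ref{semistable} we need only treat the case $F_0=\Phi$.

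The tangent space at $\Phi$ to the orbit $\GL_5\cdot\Phi$ is spanned by the forms $x_a\,\partial\Phi/\partial x_b$, so it is graded by weight. Choose a graded complement $S=\bigoplus S_j$ in the space of cubic forms. Then $\Phi$ is an isolated point of $(\GL_5\cdot\Phi)\cap(\Phi+S)$, and the map $(\gamma,G)\mapsto\gamma\cdot(\Phi+G)$ on $\GL_5\times S$ is a submersion at $(1,0)$. After a change of coordinates we may therefore write
$$F_t=\Phi+\sum_jG_j(t),\qquad G_j(t)\in S_j,\quad G_j(0)=0 .$$
Some $G_j$ with $j\le4$ is not identically zero, since otherwise every $X_t$ would be singular at $(1:0:0:0:0)$. Put $r=\min_{j<6}\operatorname{ord}_t(G_j)/(6-j)$. After a base change $r$ is a positive integer. As $t\to0$, the forms
$$t^{-6r}F_t(x_0,t^rx_1,\dots,t^{4r}x_4)=\Phi+\sum_jt^{r(j-6)}G_j(t)$$
tend to $F'=\Phi+\sum_{j<6}G'_j$, with $G'_j\in S_j$ not all zero.

The orbit of $F'$ contains the forms $\Phi+\sum_{j<6}s^{6-j}G_j'$ for $s\ne0$. These lie in $\Phi+S$, differ from $\Phi$, and tend to $\Phi$ as $s\to0$. Hence $F'$ is not in the orbit of $\Phi$. It is semistable, because semistability is an open condition. Now apply Lemma \ref{semistable} to $F'$.
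\end{proof}

\section{Vanishing cycles and limits of intermediate Jacobians}\label{seclimit}

\subsection{Preliminaries on limit Hodge structures}
For a mixed Hodge structure on a finitely generated abelian group $H$, let $W_iH$ be the preimage of $W_i(H\otimes\bQ)$, and put
$$\gr H=W_3H/W_2H .$$
This is a lattice with a Hodge structure of weight $3$. Strictness of morphisms gives the following rule.
\begin{itemize}
\item[$(*)$] A morphism $H\to H'$ which is surjective over $\bZ$, and whose kernel lies in $W_2H$, induces an isomorphism $\gr H\cong\gr H'$.
\end{itemize}

We quote two general results. For i) see Schmid \cite{schmid} and Cattani \cite{cat}. For ii) see Steenbrink \cite{st}, Navarro Aznar \cite{na} and Saito \cite{saito}, or the account in \cite[\S1]{kl2}.

\begin{teo}\label{hodge}
Let $\calY\to\Delta$ be a degeneration of threefolds with $h^{1,0}=h^{3,0}=0$ and $h^{2,1}=g$, and let $\Hlim$ be $H^3(Y_t)$ with its limit mixed Hodge structure.
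\begin{itemize}
\item[i)] The cup product $\Hlim\otimes\Hlim\to\bZ(-3)$ is a morphism of mixed Hodge structures and induces a principal polarization on $\gr\Hlim$. The corresponding ppav, of dimension $g-\operatorname{rank}W_2\Hlim$, is the limit of $JY_t$ in $\calA_g^*$.
\item[ii)] Suppose that $Y_0$ has only isolated hypersurface singularities $q$, with Milnor fibers $M_q\subset Y_t$. (The total space may be singular at these points.) Then $H^3(M_q)$ has a mixed Hodge structure depending only on the analytic germ of $\calY\to\Delta$ at $q$, and the vanishing cycle sequence
$$0\to H^3(Y_0)\to\Hlim\to\bigoplus_qH^3(M_q)\to H^4(Y_0)$$
is an exact sequence of mixed Hodge structures.
\end{itemize}
\end{teo}

Topologically, $Y_0$ is obtained from $Y_t$ by collapsing each $M_q$ to a point. Put $V_q=H_3(M_q)(-3)$, with its intersection form. By Poincar\'e duality on $Y_t$, the homology version of the sequence in ii) is
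\begin{equation}\label{eqdual}
H_4(Y_0)(-3)\to\bigoplus_qV_q\to\Hlim\to H_3(Y_0)(-3)\to0,
\end{equation}
and it is exact over $\bZ$. The maps from $H^3(Y_0)$ and $V_q$ to $\Hlim$ preserve the forms. Since $W_2\perp W_3$ in $\Hlim$, these forms descend to $\gr H^3(Y_0)$ and $\gr V_q$.

\begin{lem}\label{split}
In the situation of Theorem \ref{hodge} ii), the map from the orthogonal sum
$$\gr H^3(Y_0)\oplus\bigoplus_q\gr V_q\longrightarrow\gr\Hlim$$
is an isometric embedding of Hodge structures, with image of finite index. If $H_3(Y_0)=0$, it is an isomorphism.
\end{lem}
\begin{proof}
Let $\Sigma\subset Y_0$ be a smooth hyperplane section missing the singular points. Its complement is an affine threefold, so $H^4(Y_0\setminus\Sigma)=0$ and the Gysin map $H^2(\Sigma)(-1)\to H^4(Y_0)$ is onto. Thus $H^4(Y_0)$ is pure of weight $4$, and the first term of \eqref{eqdual} is pure of weight $2$.

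Over $\bQ$, the sequence \eqref{eqdual} therefore identifies $\bigoplus\gr V_q$ with the orthogonal of $\gr H^3(Y_0)$ in $\gr\Hlim$. A polarized rational Hodge structure is the direct sum of any Hodge substructure and its orthogonal. The $V_q$ are orthogonal to one another because the $M_q$ are disjoint. This proves the first statement. The second follows from $(*)$ and \eqref{eqdual}.
\end{proof}

\subsection{Blowing up a curve}
For a reduced projective curve $D$ we equip $H^1(D)(-1)$ with the negative of the cup product. For smooth $D$ the next lemma is the usual computation showing that the blow-up has intermediate Jacobian $JD$ as a ppav.

\begin{lem}\label{blowup}
Let $Z$ be a smooth projective threefold with $H^3(Z)=0$, let $D\subset Z$ be a reduced local complete intersection curve with normalization $\hat D$, and let $Y$ be the blow-up of $Z$ along $D$. There are isomorphisms of mixed Hodge structures, preserving the forms,
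$$H^3(Y)\cong H^1(D)(-1),\qquad\gr H^3(Y)\cong H^1(\hat D)(-1).$$
If $H_1(D)=0$, then $H_3(Y)=0$.
\end{lem}
\begin{proof}
The exceptional divisor $j:E\hookrightarrow Y$ is Cartier, and $\pi:E\to D$ is a $\bP^1$-bundle. The class $e=c_1(\calO_E(E))$ has degree $-1$ on the fibers, so $a\mapsto\pi^*a\cup e$ is an isomorphism $H^1(D)(-1)\to H^3(E)$. We have $H^3(Z)=H_3(Z)=0$. The Mayer--Vietoris sequences of the blow-up then show that $j^*:H^3(Y)\to H^3(E)$ is injective, and that $H_1(D)\cong H_3(E)\to H_3(Y)$ is surjective. The latter gives the last assertion.

Cup product with the class of $E$ in $H^2(Y,Y\setminus E)$ defines a Gysin map $j_*:H^1(E)\to H^3(Y)$; see \cite[\S19.2]{ful}. Put $\sigma=j_*\pi^*$. Then $j^*\sigma(a)=\pi^*a\cup e$, so $j^*$ and $\sigma$ are isomorphisms of mixed Hodge structures. By the projection formula,
$$\int_Y\sigma(a)\cup\sigma(b)=\int_E\pi^*(a\cup b)\cup e=-\int_Da\cup b .$$
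Finally, $H^1(D)\to H^1(\hat D)$ is surjective, preserves the cup product, and has kernel of weight $0$. So $(*)$ gives the second isomorphism.
\end{proof}

We apply the lemma first to the central fiber.

\begin{pro}\label{central}
Let $X_0$ be a cubic threefold \eqref{eqcubic} with only $A_k$ and $D_4$ singularities. Then $C$ is a reduced curve, and $\gr H^3(X_0)\cong H^1(\hat C)(-1)$ as polarized integral Hodge structures. If $p$ is of type $D_4$, then $W_2H^3(X_0)$ has rank at least $2$.
\end{pro}
\begin{proof}
Since $X_0$ is integral, $C$ is a complete intersection curve. Differentiating \eqref{eqcubic}, we see that the singular points of $X_0$ other than $p$ are the points
\begin{equation}\label{eqsing}
(x_0:c)\quad\text{with}\quad c\in C,\quad x_0\,df_2(c)+df_3(c)=0 .
\end{equation}
So each singular point of $C$ at which $Q$ is smooth comes from a singular point of $X_0$. Also $C\cap\operatorname{Sing}Q$ is finite. Thus $C$ has finitely many singular points, and, being a complete intersection, it is reduced.

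The blow-up of $\bP^4$ at $p$ is a $\bP^1$-bundle over $\bP^3$. In fiber coordinates $(\lambda:\mu)$, the strict transform $Y$ of $X_0$ is given by $\lambda f_2+\mu f_3=0$. Hence $Y$ is the blow-up of $\bP^3$ along $C$, and $Y\to X_0$ contracts a copy of $Q$ to $p$. We get an exact sequence
$$H^2(Q)\to H^3(X_0)\to H^3(Y)\to H^3(Q)=0,$$
in which the middle map preserves the cup product. By $(*)$ and Lemma \ref{blowup}, $\gr H^3(X_0)\cong\gr H^3(Y)\cong H^1(\hat C)(-1)$.

If $p$ is of type $D_4$, then $C$ is a union of two plane cubics meeting in three points, so $W_0H^1(C)$ has rank at least $2$. The last claim follows because $H^3(X_0)$ surjects onto $H^3(Y)\cong H^1(C)(-1)$.
\end{proof}

We apply the lemma next to the vanishing cycles. Let $q$ be an $A_k$ point of the central fiber of a degeneration $\calX\to\Delta$ of threefolds. The germ of the family at $q$ is pulled back from the versal deformation, so it has the form
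\begin{equation}\label{eqlocal}
xy=z^2-\phi_t(w),\qquad\phi_t(w)=w^{k+1}+a_2(t)w^{k-1}+\dots+a_{k+1}(t),
\end{equation}
with $a_i(0)=0$. For small $t\ne0$ the roots of $\phi_t$ are distinct, so $z^2=\phi_t(w)$ defines a smooth projective hyperelliptic curve $D_t$ of genus $\lfloor k/2\rfloor$. We set
$$T_q=\lim_{t\to0}JD_t\in\bar J^h_{\lfloor k/2\rfloor}.$$

\begin{pro}\label{tail}
The Hodge structure $\gr V_q$ is principally polarized by the intersection form, and the corresponding ppav is $T_q$.
\end{pro}
\begin{proof}
Let $n=\lceil(k+1)/2\rceil$. For every $t$, including $t=0$, the equation $z^2=\phi_t(w)$ defines a projective curve $D_t$ in the total space of $\calO_{\bP^1}(n)$, and hence in the Hirzebruch surface $\mathbb F_n$. These curves are smooth over $w=\infty$. The curve $D_0$ is homeomorphic to a sphere, or to two spheres joined at one point, so $H_1(D_0)=0$.

Let $Z=\mathbb F_n\times\bP^1$, with coordinate $x$ on the second factor, and place $D_t$ in the surface $x=0$. Blowing up this family of curves in $Z\times\Delta$ gives a degeneration $\calY\to\Delta$, whose fiber $Y_t$ is the blow-up of $Z$ along $D_t$. The blow-up of the ideal $(x,z^2-\phi_t(w))$ has two charts. One is smooth over $\Delta$, and the other is $xy=z^2-\phi_t(w)$. So $Y_0$ has a single singular point, and the germ of $\calY\to\Delta$ there is \eqref{eqlocal}.

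By Theorem \ref{hodge} ii) we may compute $V_q$ in the family $\calY$. Lemma \ref{blowup} gives $JY_t=JD_t$ for $t\ne0$, and $H_3(Y_0)=0$. By Lemma \ref{split}, $\gr V_q\cong\gr\Hlim(\calY)$, and by Theorem \ref{hodge} i) this is the principally polarized Hodge structure of $\lim JY_t=T_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
By Lemma \ref{split}, the orthogonal sum of $\gr H^3(X_0)$ and the $\gr V_q$ has finite index in $\gr\Hlim$. By Propositions \ref{central} and \ref{tail}, this sum is the principally polarized Hodge structure of $J\hat C\times\prod T_q$. It is therefore unimodular, and the index is $1$. Theorem \ref{hodge} i) finishes the proof.
\end{proof}

\section{The boundary of the intermediate Jacobian locus}\label{secboundary}

\subsection{The three boundary divisors}
The loci $\bar J_4$ and $\bar J_5^h$ are irreducible of dimension nine. We check the same for $K$.

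\begin{lem}\label{lemK}
The locus $K$ is irreducible of dimension nine. The products $E\times JC$, with $E$ an elliptic curve and $C$ a smooth $(2,3)$ complete intersection on a quadric cone, are dense in it.
\end{lem}
\begin{proof}
The divisor $\tnull$ is the zero set in $\calA_4^*$ of a modular form, so every component of $\bar J_4\cap\tnull$ has dimension at least $8$. Outside a subset of dimension $7$, the points of $\bar J_4$ are Jacobians of smooth non-hyperelliptic curves of genus four, that is, of smooth $(2,3)$ curves in $\bP^3$. Such a curve has a vanishing theta constant exactly when its quadric is a cone, and these curves form an irreducible family with $8$ moduli. The lemma follows, since the product morphism $\calA_1^*\times\calA_4^*\to\calA_5^*$ is finite.
\end{proof}

\begin{lem}\label{versal}
Let $X_0$ be a cubic threefold \eqref{eqcubic} whose only singular point is $p$, of type $A_k$. Suppose that the cubic forms, restricted to the chart $x_0=1$, span the Milnor algebra of $p$. Then $J\hat C\times JD\in\bar I$ for every hyperelliptic curve $D$ of genus $\lfloor k/2\rfloor$.
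\end{lem}
\begin{proof}
Write $D$ as $z^2=\phi(w)$, where $\phi$ is monic of degree $k+1$ and has distinct roots with sum zero. The hypothesis says that the classifying map from the space of cubic forms to the base of the miniversal deformation of $p$ is a submersion at the equation of $X_0$. So the arc $\phi_t(w)=t^{k+1}\phi(w/t)$ in this base lifts to a family of cubics $X_t$. For small $t\ne0$ the cubic $X_t$ is smooth and $D_t\cong D$. Apply Theorem \ref{formula}.
\end{proof}

\begin{pro}\label{inclusion}
We have $K\cup\bar J_5^h\cup\bar J_4\subset\partial I$.
\end{pro}
\begin{proof}
Every point of the three loci is a product of Jacobians, and so by \cite{cg} is not in $I$. It therefore suffices to find a dense subset of each locus in $\bar I$.

Let $C=\{f_2=f_3=0\}$ be a smooth $(2,3)$ curve. By \eqref{eqsing}, the cubic \eqref{eqcubic} is singular only at $p$. If $Q$ is smooth, then $p$ is of type $A_1$. If $Q$ is a cone, then $C$ misses the vertex and $p$ is of type $A_2$. In both cases polynomials of degree at most one span the Milnor algebra. Lemma \ref{versal} gives $JC\in\bar I$ in the first case, and $JC\times E\in\bar I$ for every elliptic curve $E$ in the second. This accounts for $\bar J_4$ and, by Lemma \ref{lemK}, for $K$.

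For $\bar J_5^h$ take $F=\Phi+x_4^3$, and write $F_i=\partial F/\partial x_i$. Since $\sum(i-2)x_iF_i=6x_4^3$, a singular point has $x_4=0$. The equations $F_0=F_2=F_4=0$ then give in turn $x_3=x_2=x_1=0$. So $p$ is the only singular point. In the chart $x_0=1$, with $w=x_1$, the equations $F_4=F_3=F_2=0$ read
$$x_2=w^2-3x_4^2,\qquad x_3=wx_2,\qquad x_4=3x_2^2-2wx_3 .$$
They define a smooth curve germ with parameter $w$, on which $x_i=w^i+O(w^{i+1})$ and
$$F_1=2(x_2x_3-wx_4)=12wx_2x_4^2=12w^{11}+O(w^{12}).$$
The Milnor algebra is therefore $\bC[w]/(w^{11})$, and $p$ is of type $A_{11}$. The monomials $x_ax_bx_c=w^{a+b+c}+\cdots$, with $0\le a,b,c\le4$, span this algebra. By Lemma \ref{versal}, $J\hat C\times JD\in\bar I$ for every hyperelliptic curve $D$ of genus five. For dimension reasons $J\hat C=0$, so $JD\in\bar I$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
The three loci are irreducible of dimension nine. They are distinct, since the general points of $\bar J_4$, $K$ and $\bar J_5^h$ are respectively of dimension four, decomposable of dimension five, and indecomposable of dimension five. By Proposition \ref{inclusion}, it remains to show that every $A\in\partial I$ lies in one of them.

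The period map on the space of smooth cubics is algebraic \cite{borel}. Choosing an arc in the closure of its graph in $\bP^{34}\times\calA_5^*$, we can write $A=\lim JX_t$ for a degeneration of smooth cubics. By Proposition \ref{fill} we may assume that $X_0$ has at worst $A_k$ and $D_4$ singularities. It is singular, because $A\notin I$.

If $X_0$ has a $D_4$ point, then $W_2\Hlim\supset W_2H^3(X_0)$ has rank at least $2$, by Proposition \ref{central}. Hence $\dim A\le3$ and $A\in\bar J_4$.

Otherwise choose a singular point $p$ of type $A_k$ with $k$ maximal. By Theorem \ref{formula},
$$A=J\hat C\times\prod_qT_q,$$
where each $T_q$ is a product of hyperelliptic Jacobians and $\dim T_q\le\lfloor k/2\rfloor$. We use \S\ref{conv}. If $\dim A\le4$, then $A\in\bar J_4$. If $\dim A=5$ and all components of $\hat C$ are hyperelliptic, then $A\in\bar J_5^h$.

Suppose finally that $\dim A=5$ and that $C$ has a component $C'$ whose normalization is not hyperelliptic. Since $\dim J\hat C\le p_a(C)=4$, some $T_q$ is nonzero. So $k\ge2$, and $Q$ is a cone with vertex $v$. The rulings of $Q$ cut out a pencil on the normalization of $C'$, which must have degree at least three. But $f_3$ has only three zeros on a general ruling. Hence $f_3(v)\ne0$ and $C'=C$. In particular $k=2$, and each $T_q$ has dimension at most one.

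The curve $\hat C$ has genus four or three. Thus $A=E\times B$ with $E$ elliptic, where either $B=JC$ and $C$ is a smooth $(2,3)$ curve on a cone, or $B=J\hat C\times E'$ with $E'$ elliptic. In both cases $B\in\bar J_4$ has a vanishing even theta constant; in the second, take the product of two odd characteristics. So $A\in K$. \qed

\end{document}
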